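# Spectrally accurate and memory-optimal simulation of Bose-Einstein condensates in arbitrary topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bubble-shaped Bose-Einstein condensate fills a small part of its bounding box. Fourier solvers for the Gross-Pitaevskii equation store the whole box, while a recent solver that stores only the occupied region is second-order accurate. We construct a split-step Fourier method that runs on any subset of a Cartesian grid by joining the retained line segments into periodic rings. Its elementary step is explicit and conserves the particle number for every time step. For analytic, exponentially localized solutions we prove exponential convergence, for both dynamics and ground states, with constants independent of the size, shape, and topology of the cloud. For a bubble of radius $R$ and relative error $\varepsilon$, the number of stored values falls from order $R^2\varepsilon^{-3/2}$ to $R^2\ln^4(1/\varepsilon)$. The work falls from order $R^2\varepsilon^{-5/2}$ to $R^2\ln^8(1/\varepsilon)$, up to the logarithmic factor of the Fourier transform. We also prove that, for every geometry, no representation of this class of states improves the asymptotic storage by more than a constant factor. All results are analytical.

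## I. Introduction

Shell-shaped quantum gases have been produced in orbit [1] and with atomic mixtures on the ground [2]. They allow superfluidity to be studied on a closed, curved surface. Preparing a bubble involves hollowing out a filled cloud, a process that must be simulated in three dimensions.

The usual tool for the Gross-Pitaevskii equation (GPE) is the split-step Fourier method [3]. It is spectrally accurate in space and conserves the particle number, but it stores a rectangular volume. So do recent high-order solvers [4,5] and Fourier solvers that impose a geometry with a mask [6]. Adaptive finite elements [7] and tensor trains [8] compress the wavefunction, at a cost set by the mesh or ranks that a given state requires.

Beregi, Gerent, and Lundblad [9] retained only the Cartesian points in a region of interest (ROI) and measured speedups of up to 17 for ground states and 135 for dynamics. To do so, they replaced the Fourier transform with finite differences and explicit Runge-Kutta integration. Their ground-state errors, between $5.6\times10^{-4}$ and $2.8\times10^{-3}$, are dominated by the stencil and fall about fourfold when the spacing is halved.

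Reduced grids also have a long history in molecular physics. Pruned discrete variable representations [10,11] keep spectral accuracy by applying truncated dense kinetic matrices along grid lines, typically inside a general-purpose integrator. L-shaped grids use one-dimensional transforms of different lengths on different rows [12]. Fourier continuation handles smooth domains line by line [13], and winding a rectangular array into a single line is known from geophysics [14]. Pruning and line-by-line transforms are thus established ideas, on which we build.

Here we show that the line segments of an arbitrary ROI can be joined end to end, in any order, and propagated with ordinary periodic fast Fourier transforms (FFTs). The joints connect unrelated points, yet they cause an exponentially small error. This construction, its geometry-independent error and cost bounds for the nonlinear equation, and a matching lower bound on storage are, to our knowledge, new.

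Section II defines the method, and Sec. III bounds its error. Section IV derives its cost and optimality, Sec. V treats bubble inflation, and Sec. VI concludes. Longer derivations are given in the appendices.

## II. Simulation methods

With $\hbar=m=1$, the GPE reads

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+V(x,t)\psi+g|\psi|^2\psi. \tag{1}
$$

Let $G=h\mathbb Z^3$, and let the ROI be any set $S\subset G$ of $M$ points. For $X\subset G$ we write $\|u\|_X^2=h^3\sum_{x\in X}|u(x)|^2$. As in Ref. [9], a ramp consists of stages during which $S$ is fixed and $V$ is linear in time. Between stages, discarded points are dropped and new points are set to zero.

### A. General algorithm

A *run* along axis $j$ is a maximal string of consecutive points of $S$ in that direction. We concatenate complete runs into cyclic lists, called *rings*, using each run once. Any grouping is allowed, from one ring per run to one ring for all runs. This is done separately for the three axes.

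Let $U_j$ be the permutation that shifts every ring of axis $j$ by one place. An FFT on each ring diagonalizes it. We define the kinetic energy along that axis by

$$
T_j=\frac{\theta_j^2}{2h^2},\qquad U_j=e^{i\theta_j},\qquad -\pi<\theta_j\le\pi. \tag{2}
$$

This matrix is real and symmetric. Its propagator $K_j=e^{-i\tau T_j}$ is unitary and is applied exactly in $O(M\ln M)$ operations.

Let $P$ multiply $u$ by $\exp[-i\tau(V+g|u|^2)/2]$, with $V$ taken at the middle of the half step concerned. This solves Eq. (1) exactly in the absence of kinetic energy. The elementary step is

$$
u\;\mapsto\;P\,K_zK_yK_x\,P\,u. \tag{3}
$$

It preserves $\|u\|_S$ for every $\tau$.

We reverse the order of the axes on alternate steps. Two steps of length $\tau/2$ then form a map $\Phi(\tau)$ with $\Phi(-\tau)=\Phi(\tau)^{-1}$, where time is counted among the variables. For such a symmetric second-order method, the extrapolated step

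$$
\Phi_w(\tau)=\sum_{m=1}^{w}\gamma_m\,\Phi(\tau/m)^m,\qquad
\gamma_m=\frac{2(-1)^{w-m}m^{2w}}{(w-m)!\,(w+m)!}, \tag{4}
$$

agrees with the exact flow of the spatially discretized equation through order $\tau^{2w}$ [15]. We use it when high temporal accuracy is needed. Its terms can be accumulated one at a time, so storage remains $O(M)$.

For ground states we minimize

$$
E(u)=\langle u,(T_x+T_y+T_z+V)u\rangle_S+\tfrac g2\|u^2\|_S^2 \tag{5}
$$

over nonnegative vectors of fixed norm. The energy and its gradient each cost $O(M\ln M)$ operations.

### B. Parallel algorithm

Batched FFTs on a GPU favor a common length. Choose the smallest power of two $n_r$ that accommodates the longest run, and place each run in the first ring of length $n_r$ that has room for it. At most one ring ends up half full or less, so the total length is at most $2M+n_r$.

We fill the vacancies with dummy sites, using the same total length for all three axes. These sites start at zero and evolve like the others, in a constant potential equal to the maximum of $V$ on $S$ during the stage. Discrete norms include them, and samples of any spatial function are defined to vanish on them. With this convention all estimates below remain valid.

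Since $P$ is pointwise, it can be applied in any ordering. Two alternating steps therefore need four kernels: $K_xPPK_x$, $K_y$, $K_zPPK_z$, and $K_y$. If a ring fits in shared memory, each kernel reads and writes each value once. This gives four wavefunction transfers per site per step, or at most about eight per ROI point. The optimized third-order integrator of Ref. [9] uses $(4536+1536)/512\approx11.9$. These counts concern integrators of different order and do not by themselves predict runtimes.

## III. Algorithm verification

The matrix $T_j$ couples all sites on a ring, including sites on different runs, and its entries decay only algebraically. We first show that these spurious couplings cancel on smooth, localized functions. Let $S_w$ contain the points of $S$ whose first $w$ neighbors in all six axis directions also lie in $S$.

**Result 1 (kinetic energy).** *For any ROI, any arrangement of rings, any integer $w\ge2$, and any smooth $f$,*

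$$
r_j[f]\equiv\big\|T_jf+\tfrac12\partial_j^2f\big\|_S\le\frac{\pi^2}{h^2}(D+\eta), \tag{6}
$$

*where*

$$
D=\Big(\frac h2\Big)^{2w}\max_{|\xi|\le wh}\|\partial_j^{2w}f(\cdot+\xi\mathbf e_j)\|_S,\qquad \eta=\|f\|_{G\setminus S_w}.
$$

*Proof.* We use the fact that the Fourier derivative is a limit of central differences [16]. Put $s=(2-U_j-U_j^{-1})/4=\sin^2(\theta_j/2)$ and $\kappa=\pi^2/(2h^2)$. The Taylor series of $\arcsin^2$ gives

$$
T_j=\kappa\sum_{n\ge1}\alpha_ns^n,\qquad
\alpha_n=\frac{2\cdot4^n[(n-1)!]^2}{\pi^2(2n)!}>0,\qquad\sum_{n\ge1}\alpha_n=1. \tag{7}
$$

Let $\hat s$ be the analog of $s$ built from the true shift on $G$. If $p$ is a polynomial of degree at most $w$ with $0\le p\le1$ on $[0,1]$, then

$$
\|p(s)f-p(\hat s)f\|_S\le\eta. \tag{8}
$$

Indeed, the two terms agree on the part of $f$ supported in $S_w$, because $w$ shifts never carry it across a joint. On the rest of $f$, replace $p$ by $p-\frac12$. The difference is unchanged, and each operator now has norm at most $\frac12$.

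The function $\hat s^wf$ is $(-h^2/4)^w$ times a weighted average of $\partial_j^{2w}f$ over shifts $|\xi|\le wh$. Thus $\|\hat s^wf\|_S\le D$, and Eq. (8) gives $\|s^wf\|_S\le D+\eta$.

Now take $p(s)=\sum_{n<w}\alpha_ns^n$. On each eigenvector of $s$, the remainder $T_j-\kappa p(s)$ lies between $0$ and $\kappa s^w$. Hence

$$
\|T_jf-\kappa p(s)f\|_S\le\kappa(D+\eta).
$$

Replacing $p(s)$ by $p(\hat s)$ costs a further $\kappa\eta$.

Finally, $\kappa p(\hat s)$ is the central difference for $-\frac12\partial_j^2$ on $2w-1$ points. Differentiating the Newton interpolation remainder twice at the central node shows that its error is $\pm[(w-1)!]^2h^{2w-2}$ times a divided difference of order $2w$. That divided difference is a weighted average of $\partial_j^{2w}f/(2w)!$, so the error has norm at most $\kappa\alpha_wD$. The three contributions sum to at most $2\kappa(D+\eta)$. ∎

The operator $T_j$ does not depend on $w$, so it satisfies Eq. (6) for all $w$ at once.

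To treat the GPE and its splittings together, consider

$$
i\partial_t\psi=-\tfrac12\sum_ja_j(t)\partial_j^2\psi+b(t)(V+g|\psi|^2)\psi \tag{9}
$$

with real, piecewise constant $a_j$ and $b$. The GPE has $a_j=b=1$. A splitting method switches on one term at a time.

**Result 2 (propagation).** *Let $u$ solve Eq. (9) with $-\frac12\partial_j^2$ replaced by $T_j$. If $|u|,|\psi|\le B$, then $\delta=u-\psi$ obeys*

$$
\|\delta(t)\|_S\le e^{2|g|B^2\int_0^t|b|}\Big(\|\delta(0)\|_S+\int_0^t\sum_j|a_j|\,r_j[\psi]\,dt'\Big). \tag{10}
$$

*Proof.* Subtracting the two equations gives

$$
i\dot\delta=\Big[\sum_ja_jT_j+b(V+g|u|^2)\Big]\delta+bg(|u|^2-|\psi|^2)\psi+\sum_ja_j\big(T_j+\tfrac12\partial_j^2\big)\psi.
$$

The operator in square brackets is Hermitian and does not change $\|\delta\|_S$. The next term is bounded pointwise by $2|bg|B^2|\delta|$. Grönwall's inequality gives the claim. ∎

For Eq. (3), each of $\int|a_j|$ and $\int|b|$ equals the elapsed physical time. The ring method therefore reproduces whole-space splitting whenever the intermediate states of the latter are resolved and localized and the amplitudes stay bounded. No condition of the form $\tau\lesssim h^2$ enters.

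We now quantify resolution and localization. Let $\Gamma$ be any nonempty compact set, such as a surface, a ring, or a solid body. Let $d(x)$ be the distance to $\Gamma$, and let $\Omega(r)$ be the volume of $\{d\le r\}$. We measure lengths in units of the decay length of the cloud, and rescale $\psi$ and $g$ so that $\int|\psi|^2=\Omega(1)$. We assume that $\psi$ extends analytically to a complex strip, with

$$
|\psi(x+iy)|\le Ae^{-d(x)}\qquad\text{for }|y_1|,|y_2|,|y_3|\le\sigma, \tag{11}
$$

where $0<\sigma\le1$. Here $A$ bounds the amplitude and $\sigma$ sets the size of the finest features. Vortices and density ripples are allowed, and no symmetry or quasi-two-dimensional limit is required. Below, $C$ and $c$ denote positive constants that never depend on $\Gamma$, $w$, or the tolerance.

The only geometric fact we need is

$$
\Omega(r)\le27(r/r')^3\,\Omega(r')\qquad(r\ge r'>0). \tag{12}
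$$

To see this, take a maximal set of points of $\Gamma$ separated by at least $2r'$. The open balls of radius $r'$ around them are disjoint, while those of radius $3r$ cover $\{d\le r\}$. For $h\le1$ it follows that

$$
h^3\sum_Ge^{-d}\le C\int_0^\infty e^{-r}\Omega(r)\,dr\le C\,\Omega(1).
$$

Choose the spacing and ROI as

$$
h=\frac{\sigma}{ew},\qquad S=\{x\in G:d(x)\le4w\}. \tag{13}
$$

Cauchy's estimate gives $|\partial_j^{2w}\psi|\le C(2w/\sigma)^{2w}e^{-d}$. Since $(wh/\sigma)^{2w}=e^{-2w}$, we have $D\le Ce^{-2w}\sqrt{\Omega(1)}$. Outside $S_w$ we have $d>4w-1$, so $\eta^2\le Ce^{-4w}h^3\sum_Ge^{-d}$. Therefore

$$
\eta\le Ce^{-2w}\sqrt{\Omega(1)},\qquad r_j[\psi]\le Cw^2e^{-2w}\sqrt{\Omega(1)}. \tag{14}
$$

These grid estimates carry over to continuous space. Let $I$ denote band-limited interpolation of a grid function, with $u$ extended by zero outside $S$. It is an isometry from the grid norm to $L^2$. Plancherel's theorem, applied to Eq. (11) at $y_j=\pm\sigma$, gives $\|e^{\sigma|k|_1}\hat\psi\|_{L^2}\le C\sqrt{\Omega(1)}$. Summing the norms of $\hat\psi$ over the nonzero translates of the Brillouin zone then bounds the interpolation error of $\psi$ by $Ce^{-\pi\sigma/h}\sqrt{\Omega(1)}$. Hence

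$$
\|Iu-\psi\|_{L^2}\le\|u-\psi\|_S+Ce^{-2w}\sqrt{\Omega(1)}. \tag{15}
$$

Ground states converge at the same rate, as we prove in Appendix A.

**Result 3 (ground states).** *Let $g>0$, $V\ge0$, and $|\nabla V|\le V_0(1+V)$. Suppose that the positive ground state $\phi$, with chemical potential $\mu$, obeys Eq. (11). Suppose also that $V\ge2\mu$ where $d\ge d_0$, and that $g\phi^2\ge c_0>0$ where $V\le2\mu$. If $u\ge0$ has $\|u\|_S^2=\Omega(1)$ and energy within $\zeta\,\Omega(1)$ of the constrained minimum of Eq. (5), then for $w\ge w_0$*

$$
\frac{\|Iu-\phi\|_{L^2}}{\|\phi\|_{L^2}}\le C\big(w^2e^{-2w}+\sqrt\zeta\big). \tag{16}
$$

*The constants $C$ and $w_0$ depend only on $A,\sigma,g,V_0,\mu,d_0$, and $c_0$.*

A positive $c_0$ always exists by compactness. The bound does not involve the lowest surface-mode frequency, which vanishes as a bubble grows.

## IV. Algorithm benchmarking

We compare methods by their storage and operation counts at equal accuracy. Consider a ramp of duration $t_{\max}$ with $n_s$ stages. Each stage may have its own set $\Gamma$, and $\Omega(r)$ now denotes the maximum over stages. We count operations in exact arithmetic, given the lists of ROI points.

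**Result 4 (cost of dynamics).** *Suppose that on each stage $\psi$ obeys Eq. (11) and $|V|+|\partial_tV|\le V_0(1+d)^2$. For $0<\varepsilon<1$, put $L=1+t_{\max}+\ln(n_s/\varepsilon)$. The extrapolated ring method attains relative $L^2$ error at most $\varepsilon$ at every time step, with $O(M)$ stored values and*

$$
M\le C\,\Omega(L)L^3,\qquad
\text{work}\le C\,(t_{\max}L^2+n_s)\,L^2M\ln M. \tag{17}
$$

*The constant depends only on $A,\sigma,g$, and $V_0$.*

*Proof.* Use Eqs. (4) and (13) with the same $w$, starting from the samples of $\psi(0)$. Define

$$
\Lambda=3\kappa+\max(|V|+|\partial_tV|)+16|g|A^2\le Cw^2,
$$

where the maximum is over $S$ and the stage. Divide each stage into the fewest equal steps with $\tau\le1/(2e^2\Lambda)$.

After each step, reduce any modulus exceeding $2A$ to $2A$, keeping its phase. This is a projection onto a disk containing the exact value, so it cannot increase the error.

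Appendix B shows that, starting from $|u|\le2A$, the exact ring flow $F$ stays below $4A$ during a step, and that

$$
\|\Phi_w(\tau)u-F(\tau)u\|_S\le8\Lambda\tau e^{-2w}\|u\|_S. \tag{18}
$$

Let $\epsilon_n=\|u-\psi\|_S/\sqrt{\Omega(1)}$ after $n$ steps. Equation (10) with $B=4A$, together with Eqs. (14) and (18), gives

$$
\epsilon_{n+1}\le e^{32|g|A^2\tau}\big(\epsilon_n+C\tau w^2e^{-2w}\big)+C\tau w^2e^{-2w}(\epsilon_n+C).
$$

By the bound on $\eta$, each change of ROI adds at most $Ce^{-2w}$. Iterating,

$$
\epsilon_n\le Ce^{Ct_{\max}}(t_{\max}+n_s)\,w^2e^{-2w}.
$$

With Eq. (15), the tolerance is met by $w=\lceil CL\rceil$ for a sufficiently large constant.

The grid cells centered on $S$ lie in $\{d\le4w+1\}$, so $M\le h^{-3}\Omega(4w+1)\le C\Omega(L)L^3$. There are at most $Ct_{\max}w^2+n_s$ extrapolated steps, each containing $w(w+1)$ elementary steps. ∎

Rounding each value to $O(L)$ bits changes the relative error by less than $\varepsilon$. The computed state thus occupies $O(\Omega(L)L^4)$ bits. Appendix C shows that this is optimal.

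**Result 5 (storage lower bound).** *Fix any $\Gamma$, and put $\ell=\ln(1/\varepsilon)$. Suppose that every function obeying Eq. (11) can be recovered from a string of $N_{\rm bit}$ bits with $L^2$ error at most $\varepsilon\sqrt{\Omega(1)}$. Then, for $\varepsilon\le\varepsilon_0(A)$,*

$$
N_{\rm bit}\ge c\,\Omega(\ell)\,\ell^4. \tag{19}
$$

The encoding is arbitrary, so this worst-case bound also applies to adaptive meshes, curvilinear bases, pruned bases, and tensor trains. By Eq. (12), it matches our storage up to a constant once $\ell\gtrsim1+t_{\max}+\ln n_s$.

For comparison, every consistent $3\times3\times3$ Laplacian stencil reduces to the three-point formula on functions of one coordinate. Its kinetic symbol is then $k^2/2-h^2k^4/24+\cdots$. The stencils of Ref. [9] therefore need $h\propto\varepsilon^{1/2}$, and explicit Runge-Kutta stability imposes $\tau\propto h^2\propto\varepsilon$. Table I collects the resulting scalings for a sphere, where $\Omega(L)\propto R^2L$ for $R\ge L$.

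| Method | Stored values | Operations |
|---|---|---|
| Fourier method on a box, with Eq. (4) | $R^3L^3$ | $R^3L^7\ln(RL)$ |
| Finite differences on the ROI [9] | $R^2\varepsilon^{-3/2}$ | $R^2\varepsilon^{-5/2}$ |
| Ring method | $R^2L^4$ | $R^2L^8\ln(RL)$ |

*Table I. Cost at fixed $t_{\max}$ and $n_s$. The first two rows are scaling estimates, and the second omits the slow growth of the ROI with accuracy. The last row follows from Result 4.*

The explicit constants in Result 1 show that a gain can appear at modest accuracy. Take a grid line crossing a flat shell with profile $f=\pi^{-1/4}e^{-x^2/2}$, and consider the root-mean-square residual over grid offsets. The weighted averages in the proof of Result 1 are then bounded by continuum norms, with $\|f^{(n)}\|^2=(2n-1)!!/2^n$. For $h=0.4$, $w=8$, and the ROI $|x|\le8$,

$$
r_x\le\frac{\pi^2}{0.16}\Big[0.2^{16}\sqrt{31!!/2^{16}}+\sqrt{\operatorname{erfc}(4.8)}\Big]<9.1\times10^{-4}.
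$$

The three-point formula with $h=0.1$, even on an infinite line, has a residual of at least

$$
\frac{h^2}{24}\|f^{(4)}\|-\frac{h^4}{720}\|f^{(6)}\|>1.06\times10^{-3}.
$$

The cutoff $V\le5\mu$ of Ref. [9] corresponds here to $|x|\le\sqrt5$. On cubic grids, the finite-difference method then stores about 4470 points per unit shell area. The ring method stores 250 before padding, about 18 times fewer, and has the smaller kinetic residual.

## V. Simulating inflation dynamics

The radiofrequency ramps of Ref. [9] consist of 66 linearly interpolated stages, so they have the time dependence used above. For each stage, a natural choice of $\Gamma$ is the region swept out by the classically allowed set at a fixed energy above the trap minimum. This set begins as a solid body, develops a cavity, and ends as a shell.

The geometry enters Result 4 only through $\Omega$. The birth of the cavity therefore needs no special treatment, and neither do grid lines tangent to the shell. A run that splits in two is simply entered as two runs when the rings are rebuilt.

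The physical input is Eq. (11). For bounded analytic potentials, Appendix D derives it from the initial data over a time interval independent of $\Gamma$. Over a complete ramp it is an assumption, namely that the cloud remains localized and does not develop arbitrarily fine structure.

The effect of the ROI can also be monitored without this assumption. Let $\hat T_j=\kappa\sum_n\alpha_n\hat s^n$ be the Fourier kinetic energy on the full grid. Extend $u$ and $T_ju$ by zero, and let $\eta_u$ be the norm of $u$ on the stored sites outside $S_w$. The argument for Eq. (8) gives $\|p(s)u-p(\hat s)u\|_G\le\eta_u$. The remainders of the two series are at most $\kappa\|s^wu\|_S$ and $\kappa(\|s^wu\|_S+\eta_u)$. Hence

$$
\|T_ju-\hat T_ju\|_G\le\frac{\pi^2}{h^2}\big(\|s^wu\|_S+\eta_u\big). \tag{20}
$$

The first term can be read from the ring spectra, and the second from the edge of the ROI. A simulation can thus bound its own residual in the full-grid equations without storing that grid or repeating the run with a larger cutoff.

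## VI. Conclusions and Outlook

The split-step Fourier method does not require a rectangular volume. Joining line segments into rings retains its spectral accuracy and its norm-conserving elementary step, while storing only the region near the cloud. Compared with Ref. [9], the dependence of storage and work on the tolerance drops from a power law to a power of its logarithm. The storage is asymptotically optimal for the class (11) in every geometry.

We have not implemented the method and make no claim about runtimes. The constants in Result 4 are worst-case values, and extrapolation conserves the particle number only to the requested accuracy. Its weights also amplify roundoff, so low orders are the natural starting point in double precision. For ground states, we have bounded the error and the cost per iteration, but not the number of iterations.

Result 1 concerns only the kinetic energy. It can therefore also be used for mixtures, toroidal traps, and other systems with local interactions that occupy a small part of their bounding box.

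## Appendix A: Ground-state error

Write $T=T_x+T_y+T_z$ and $W=V+\frac32g\phi^2-\mu$. We first prove that $T+W$ is uniformly positive.

Since $\phi$ is a positive eigenfunction, the operator $-\frac12\nabla^2+V+g\phi^2-\mu$ is nonnegative. It is also at least $V-\mu$, and hence at least $\beta(V-\mu)$ for $0\le\beta\le1$. Take $\beta=\min[1,c_0/(4\mu)]$. Considering $V\le2\mu$ and $V>2\mu$ separately gives

$$
-\tfrac12\nabla^2+W\ge\beta(V-\mu)+\tfrac12g\phi^2\ge\lambda\equiv\beta\mu. \tag{A1}
$$

Keep only the first term of Eq. (7), and discard the ring links that are not lattice links. For real $v$,

$$
\langle v,Tv\rangle\ge Q(v)\equiv\frac h2\sum_{\langle x,x'\rangle\subset S}(v_x-v_{x'})^2.
$$

Suppose first that $v$ is supported in $\{d\le2w\}$. Let $f=\sum_xb_xv_x$ be its trilinear interpolant, where the tent functions $b_x$ are nonnegative and sum to one. Put $\rho=\sum_xb_xv_x^2$. Then $\int\rho=\|v\|^2$, and convexity gives $f^2\le\rho$ and $\frac12\int|\nabla f|^2\le Q(v)$. Moreover,

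$$
\int(\rho-f^2)=\tfrac12\sum_{x,x'}(v_x-v_{x'})^2\int b_xb_{x'}\le Ch^2Q(v),
$$

because any two corners of a cell are joined by at most three links.

The function $Y=W+\mu+1\ge1$ obeys $|\nabla Y|\le CY$, so $\int Yf^2\le\int Y\rho\le(1+Ch)\langle v,Yv\rangle$. Applying Eq. (A1) to $f$ yields

$$
Q(v)+(1+Ch)\langle v,Yv\rangle\ge(\lambda+\mu+1)\big[\|v\|^2-Ch^2Q(v)\big].
$$

Rearranging gives $Q(v)+\langle v,Wv\rangle\ge(\lambda-Ch)\|v\|^2$.

For general $v$ we use the standard localization argument [17]. Set $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$, where $\vartheta$ rises linearly from $0$ at $d=w$ to $\pi/2$ at $d=2w$ and is constant elsewhere. On each link,

$$
\sum_a[\chi_a(x)v_x-\chi_a(x')v_{x'}]^2=(v_x-v_{x'})^2+v_xv_{x'}\sum_a[\chi_a(x)-\chi_a(x')]^2.
$$

Thus $Q(v)\ge Q(\chi_1v)-Cw^{-2}\|v\|^2$. The preceding estimate applies to $\chi_1v$. For $w\ge d_0$, we also have $W\ge\mu\ge\lambda$ wherever $\chi_2\ne0$, and on all dummy sites. It follows that

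$$
T+W\ge\lambda-C/w. \tag{A2}
$$

Now let $\tilde\phi$ be the samples of $\phi$, rescaled to have the norm of $u$. By Eq. (15), the scale factor is $1+O(e^{-2w})$. Put $H=T+V+g\tilde\phi^2-\mu$. The stationary GPE and Eq. (14) give $\|H\tilde\phi\|\le Cw^2e^{-2w}\sqrt{\Omega(1)}$.

With $\delta=u-\tilde\phi$, expanding the energy at fixed norm gives the familiar identity [18]

$$
E(u)-E(\tilde\phi)=2\langle H\tilde\phi,\delta\rangle+\langle\delta,H\delta\rangle+\tfrac g2\|(u+\tilde\phi)\delta\|^2.
$$

Since $u\ge0$, the last term is at least $\frac g2\|\tilde\phi\,\delta\|^2$. By Eq. (A2), the last two terms together are then at least $\frac\lambda2\|\delta\|^2$ for large $w$. The left side is at most $\zeta\,\Omega(1)$, so

$$
\|\delta\|\le\frac4\lambda\|H\tilde\phi\|+\sqrt{2\zeta\,\Omega(1)/\lambda}.
$$

Equation (15) completes the proof of Result 3.

## Appendix B: Error of the extrapolated step

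Treat $u$ and $u^*$ as independent variables $u$ and $v$, and let the step size $z$ be complex. The ring equations are polynomial in $(u,v,t)$, so their solutions are analytic in $z$ as long as they remain bounded.

The matrix $s$ has norm at most one in both the maximum norm and $\|\cdot\|_S$. By Eq. (7), $T_j$ has norm at most $\kappa$ in both. While $|u|,|v|\le4A$ and $|z|\le1$, both norms of $u$ and $v$ therefore grow by at most a factor $e^{\Lambda|z|}$ under $F(z)$. The same holds for $\Phi(z/m)^m$, in which each term of the equation acts for a total time $z$.

Start from $|u|\le2A$ and take $|z|\le z_0=1/(2\Lambda)$. Since $e^{1/2}<2$, the value $4A$ is never reached. All these maps are thus analytic in this disk, with values of norm at most $2\|u\|_S$.

The extrapolation weights obey

$$
\sum_m|\gamma_m|\le\frac{w^{2w}}{(2w)!}\,2\sum_{m=1}^w\binom{2w}{w+m}\le\frac{(2w)^{2w}}{(2w)!}\le e^{2w}.
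$$

Hence $\Phi_w(z)u-F(z)u$ is bounded by $4e^{2w}\|u\|_S$ on the disk, and it has a zero of order at least $2w+1$ at the origin. The Schwarz lemma bounds it at $z=\tau$ by $4e^{2w}(\tau/z_0)^{2w+1}\|u\|_S$. For $\tau\le z_0/e^2$, this gives Eq. (18).

## Appendix C: Lower bound on storage

We use a volume argument of the type introduced by Kolmogorov and Tikhomirov [19]. Put $r=\ell/16$ and consider the wave packets

$$
\varphi_{q,p}(x)=\pi^{-3/4}e^{ip\cdot x-(x-q)^2/2},\qquad q,p\in4\mathbb Z^3,\quad d(q)\le r,\quad|p_j|\le r.
$$

The cubes of side 4 centered on the allowed $q$ cover $\{d\le r-4\}$. By Eq. (12), for large $\ell$ the number of packets is $n\ge c\,\Omega(\ell)\ell^3\ge\Omega(1)$.

Form $f_a=\sum a_{q,p}\varphi_{q,p}$ with real coefficients $|a_{q,p}|\le\sqrt\varepsilon$. In the strip,

$$
e^{d(x)}|\varphi_{q,p}(x+iy)|\le Ce^{4r}e^{|x-q|-|x-q|^2/2}.
$$

The sum of the last factor over $q$ is bounded, and there are at most $Ce^r$ momenta. Thus $e^d|f_a|\le Ce^{5r-\ell/2}=Ce^{-3\ell/16}$. Every $f_a$ therefore obeys Eq. (11) once $\varepsilon$ is small enough.

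Two packets have an overlap of modulus $\exp[-(|q-q'|^2+|p-p'|^2)/4]$. In each row of the overlap matrix, the off-diagonal moduli sum to at most

$$
\Big(\sum_{m\in\mathbb Z}e^{-4m^2}\Big)^6-1<\tfrac14.
$$

Consequently $\|f_a-f_{a'}\|_{L^2}^2\ge\frac34|a-a'|^2$.

If $f_a$ and $f_{a'}$ share a bit string, they differ by at most $2\varepsilon\sqrt{\Omega(1)}$, so $|a-a'|\le3\varepsilon\sqrt n$. A ball of this radius in $\mathbb R^n$ has volume at most $(3\varepsilon\sqrt{2\pi e})^n\le(13\varepsilon)^n$. At most $2^{N_{\rm bit}}$ such balls must cover the coefficient cube, whose volume is $(2\sqrt\varepsilon)^n$. Hence

$$
N_{\rm bit}\ge n\log_2\frac{2}{13\sqrt\varepsilon},
$$

which proves Eq. (19).

The same bound holds for normalized states near any normalized $\psi_0$ obeying Eq. (11) with $A/2$. Indeed, $f_a$ can be encoded by the normalized version of $\psi_0+f_a$, together with $O(\ell)$ bits for the normalization factor.

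## Appendix D: Persistence of analyticity and localization

Let $V$ be analytic and bounded by $V_0$ in the strip, and continuous in time. Let $\psi(0)$ obey Eq. (11). We show that $\psi(t)$ obeys it with width $\sigma/4$ and some amplitude $A'$ for $0\le t\le t_0$, where $A'$ and $t_0>0$ depend only on $A,\sigma,g$, and $V_0$.

For analytic $f$, define

$$
[f]_\nu=\sup_{q\in\mathbb R^3,\ |y_j|\le\nu}e^{d(q)}\|f(\cdot+iy)\|_{H^2(B_q)},
$$

where $B_q$ is the unit ball at $q$. Cauchy's estimate bounds $[\psi(0)]_{\sigma/2}$. Conversely, the Sobolev inequality turns a bound on $[f]_\nu$ into Eq. (11) with width $\nu$.

Write $f=\int f_q\,dq$, with $f_q(x)=\pi^{-3/2}e^{-(x-q)^2}f(x)$. For real $a$, free evolution obeys the imaginary Galilean boost identity

$$
e^{a\cdot(x-q)}e^{it\nabla^2/2}f_q=e^{-ita^2/2}\,e^{it\nabla^2/2}\big[e^{a\cdot(x-q)}f_q(x-ita)\big].
$$

Take $|a|=2$ and apply this to $f_q(\cdot+iy)$ with $|y_j|\le\nu-2t$. Free evolution is unitary on $H^2$, so the Gaussian factor bounds the right side by $Ce^{-d(q)}[f]_\nu$ in that norm.

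Choosing $a$ along $q'-q$ bounds the evolved piece in $H^2(B_{q'})$ by

$$
Ce^{-2|q'-q|-d(q)}[f]_\nu\le Ce^{-|q'-q|-d(q')}[f]_\nu.
$$

Integration over $q$ gives

$$
[e^{it\nabla^2/2}f]_{\nu-2t}\le C[f]_\nu. \tag{D1}
$$

Continue $f^*$ analytically as $\overline{f(\bar z)}$. Since $H^2(B_q)$ is an algebra and $d\ge0$, the map $f\mapsto Vf+gf^2f^*$ is Lipschitz on bounded sets of $[\cdot]_\nu$, uniformly for $\nu\le\sigma/2$. By Eq. (D1), the Duhamel form of Eq. (1) is then a contraction on a ball in the norm $\sup_{t\le t_0}[\psi(t)]_{\sigma/2-2t}$, for sufficiently small $t_0\le\sigma/8$. Its fixed point is the solution of the GPE, and no constant depends on $\Gamma$.
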